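\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\sL}{\mathscr{L}}

\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{thm}[define]{Theorem}

\begin{document}

\title{Exact Generation of Random Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_n$ be a uniformly random perfect graph on $\{1,\ldots,n\}$. McDiarmid and Yolov gave a process which generates $P_n$ up to an error of $e^{-\Theta(n)}$ in total variation. We remove the error: $P_n$ can be generated exactly in expected polynomial time. We also find the error of their process up to a factor $1+o(1)$. It has order $n^{\beta/2}(\ln n)^{3-\beta/2}(7/8)^{n/2}$, where $\beta=\log_2(8/7)$. This comes from a sharp form of the Pr\"omel--Steger theorem, in which we count and describe the perfect graphs that are not generalised split graphs.

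Further, we show that a random graph with no induced $C_5$ is imperfect with probability $(3/4+o(1))^{n/2}$, we find the order of the large deviations for the distance from $P_n$ to a generalised split graph, and we answer two questions of McDiarmid and Yolov, on induced subgraphs and on automorphisms.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{perfect} when $\chi(H)=\omega(H)$ for all induced subgraphs $H$ of $G$. By the strong perfect graph theorem \cite{spgt}, this happens exactly when $G$ has no odd hole (induced odd cycle of length at least five) and no odd antihole (complement of an odd hole).

Most perfect graphs are perfect for a simple reason. A \emph{unipolar arrangement} is a pair $(G,C)$ in which $C$ is a clique of $G$, the \emph{central clique}, and $G-C$ is a disjoint union of cliques, the \emph{side cliques}. Such a graph $G$ is \emph{unipolar}, its complement is \emph{co-unipolar}, and graphs of either kind are \emph{generalised split graphs}. Write $\GS$ for this class, $\cP$ for the perfect graphs, and $\cF$ for the graphs with no induced $C_5$, so that $\GS\subset\cP\subset\cF$. All three classes are closed under complementation. A subscript $n$ restricts a class to the vertex set $[n]$, and $P_n$ is a uniformly random member of $\cP_n$.

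Pr\"omel and Steger \cite{ps} proved that $|\GS_n|=(1-e^{-\Omega(n)})|\cF_n|$. McDiarmid and Yolov \cite{my} defined a random generalised split graph $Gen(n)$, and their main theorem states that
\begin{equation}\label{eq:my}
d_{TV}(P_n,Gen(n))=e^{-\Theta(n)}.
\end{equation}
They deduced many properties of $P_n$, and M\"uller and Noy \cite{mn} later used (\ref{eq:my}) to show that $P_n$ has no first order convergence law. There are also results for perfect graphs of given density \cite{btw}, and structure theorems for general hereditary classes which allow $n^{1-\epsilon}$ exceptional vertices \cite{abbm,reed}. To our knowledge, however, (\ref{eq:my}) has not been sharpened, its exponential rate was unknown, and no efficient exact sampler was available.

To go beyond (\ref{eq:my}) one must understand the perfect graphs outside $\GS$, and that is our aim. The nearest precedents concern triangle-free graphs. Pr\"omel, Schickinger and Steger \cite{pss} showed that almost all non-bipartite triangle-free graphs are one vertex away from being bipartite, and Jenssen, Perkins, Potukuchi and Simkin \cite{jpps} used the structure of defects to sample triangle-free graphs approximately.

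\subsection{Plan of the paper}

Our two main results are in \S~\ref{sec:gen}. Theorem~\ref{thm:error} gives an asymptotic formula for the distance in (\ref{eq:my}), and shows that a typical graph in $\cP_n\setminus\GS_n$ is, up to complementation, like a unipolar graph except that one side clique is replaced by a three-vertex path. Theorem~\ref{thm:exact} gives a generation process with no error at all. Both rest on a coding theorem, Theorem~\ref{thm:code}. The same method gives the exponential rate at which graphs in $\cF_n$ fail to be perfect, Theorem~\ref{thm:imperfect}.

In \S~\ref{sec:dist} we show that, for $1\le t\le n/12$, the probability that at least $t$ vertices must be deleted from $P_n$ to reach $\GS$ is $\exp(-\Theta(\min\{tn,\,n\log n+t^2\}))$.

In \S~\ref{sec:induced} and \S~\ref{sec:aut} we answer the questions on induced subgraphs and automorphisms from the final section of \cite{my}.

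The longer proofs for \S~\ref{sec:gen} are collected in \S~\ref{sec:proofs}, and \S~\ref{sec:concl} lists some open problems.

\section{Generating perfect graphs exactly}\label{sec:gen}

We write $\log$ for $\log_2$, $h$ for the binary entropy function, and $B_s$ for the number of partitions of an $s$-set. We assume throughout that $n$ is large. The number of unipolar arrangements on $[n]$ is
\[
\sL_n=\sum_{k=0}^n\ell_{n,k},\qquad\text{where }\ \ell_{n,k}=\binom nk2^{k(n-k)}B_{n-k}.
\]
Clearly $\lfloor n^2/4\rfloor\le\log\sL_n\le n^2/4+O(n\log n)$. A \emph{signed} arrangement also carries a sign. It \emph{represents} $G$ if the sign is $+$, and $\overline G$ otherwise. The graph $Gen(n)$ is the one represented by a uniformly random signed unipolar arrangement on $[n]$; see \cite[\S~9.1]{my}.

\subsection{The error of the approximate process}

A \emph{cherry} is an induced three-vertex path, and a \emph{co-cherry} is the complement of a cherry. A graph has no cherry exactly when it is a disjoint union of cliques.

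\begin{define}
A \emph{cherry arrangement} consists of a graph $G$, a clique $C$ and an ordered triple $(x,y,z)$ such that
\begin{enumerate}
\item the path $xyz$ is a component of $G-C$, and the other components of $G-C$ are cliques;
\item no vertex of $C$ has $z$ as its only neighbour in $\{x,y,z\}$.
\end{enumerate}
\end{define}

\begin{lemma}\label{lem:perfect}
The graph of a cherry arrangement is perfect.
\end{lemma}
\begin{proof}
An odd hole meets $C$ in at most two vertices, which are consecutive. Its other vertices induce a connected non-complete graph, so they are $x,y,z$. The hole is then a $C_5$, and the neighbour of $z$ on it that lies in $C$ violates condition 2.

An odd antihole of length at least seven has more than half of its vertices outside $C$. These number at least four, and include two consecutive, hence non-adjacent, vertices $w,w'$. Either they induce a four-vertex path, or one of them is adjacent to both $w$ and $w'$. Every other vertex of the antihole is adjacent to $w$ or $w'$, so in both cases they induce a connected non-complete graph. This contradicts condition 1.
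\end{proof}

The number of cherry arrangements on $[n]$ is $\varepsilon_n\sL_n$, where
\begin{equation}\label{eq:eps}
\varepsilon_n=\frac1{\sL_n}\sum_{k=0}^{n-3}\binom nk\,6\binom{n-k}3B_{n-k-3}\,2^{k(n-k)}\Big(\frac78\Big)^k.
\end{equation}
To describe its asymptotics, put
\[
\beta=\log\frac87,\qquad \nu=\frac{n+1-\log n+\log\ln n}2,\qquad \vartheta(x)=\sum_{j\in\mathbb Z}2^{-(j-x)^2}.
\]
The function $\vartheta$ is positive, continuous and periodic.

\begin{thm}\label{thm:error}
Each of the quantities
\[
d_{TV}(P_n,Gen(n)),\qquad \PP(P_n\notin\GS),\qquad \frac{|\cP_n|}{2\sL_n}-1,\qquad \frac{|\cF_n|}{2\sL_n}-1
\]
differs from $\varepsilon_n$ by at most $(13/16+o(1))^{n/2}$, and
\begin{equation}\label{eq:epsasym}
\varepsilon_n\sim2^{\beta^2/4}\,\frac{\vartheta(\nu-\beta/2)}{\vartheta(\nu)}\,(\ln n)^3\Big(\frac78\Big)^{\nu}
=\Theta\Big(n^{\beta/2}(\ln n)^{3-\beta/2}\Big(\frac78\Big)^{n/2}\Big).
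\end{equation}
All but an exponentially small proportion of the graphs in $\cP_n\setminus\GS_n$ are represented by signed cherry arrangements.
\end{thm}

Thus the counts of $\cP_n$ and $\cF_n$ have the same second term. The two classes separate at a smaller scale.

\begin{thm}\label{thm:imperfect}
The proportion of graphs in $\cF_n$ that are not perfect is $(3/4+o(1))^{n/2}$.
\end{thm}

These theorems are proved in \S~\ref{sec:proofs}.

\subsection{The exact process}

Let $\tau(G)$ be the least number of vertices whose deletion from $G$ leaves a generalised split graph, and let
\[
\psi(n,t)=\min\{tn,\ n\log n+t^2\}.
\]
The next theorem, also proved in \S~\ref{sec:proofs}, says that graphs with large $\tau$ have short descriptions which are not too hard to find.

\begin{thm}\label{thm:code}
There is a rational $c>0$ with the following property. For large $n$ and $1\le t\le n$, each $G\in\cF_n$ with $\tau(G)=t$ can be given a binary codeword of length
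\[
\lambda_t=\lfloor\log\sL_n\rfloor-\lceil c\,\psi(n,t)\rceil.
\]
Given $n$ and $t$, deterministic algorithms compute the codeword from $G$ in time $2^{O(\min\{t\log n,\,n\})}$, and recover $G$ from its codeword in time $n^{O(1)}$. In particular,
\begin{equation}\label{eq:tail}
|\{G\in\cF_n:\tau(G)\ge t\}|\le n\,2^{-c\psi(n,t)}\sL_n.
\end{equation}
\end{thm}

There is a deterministic $O(n^2)$-time algorithm which decides whether $G\in\GS$ and, if so, finds a signed unipolar arrangement representing $G$ \cite{recog}. Call its output the \emph{canonical} arrangement of $G$. Perfect graphs can also be recognised in polynomial time \cite{berge,spgt}.

\begin{define}
Let $Z=2\sL_n+\sum_{t=1}^n2^{\lambda_t}$. The process $Exact(n)$ repeats the following round independently until it accepts a graph, and outputs that graph.
\begin{enumerate}
\item Choose $t=0$ with probability $2\sL_n/Z$, and each $t\in[n]$ with probability $2^{\lambda_t}/Z$.
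\item If $t=0$, choose a uniformly random signed unipolar arrangement on $[n]$. Accept the graph it represents if the arrangement is canonical.
\item If $t\ge1$, run the decoder on a uniformly random $w\in\{0,1\}^{\lambda_t}$. Accept the result if it is a perfect graph $G$ on $[n]$, $\tau(G)=t$, and $w$ is the codeword of $G$.
\end{enumerate}
\end{define}

The idea of rejection sampling with expensive but rarely used branches is borrowed from work on unlabelled graphs \cite{wormald,hjl}.

\begin{thm}\label{thm:exact}
The output of $Exact(n)$ is exactly uniform on $\cP_n$. The process can be run with fair random bits in expected polynomial time, and the expected number of rounds is $1+e^{-\Omega(n)}$.
\end{thm}
\begin{proof}
Only perfect graphs are accepted. Each $G\in\cP_n$ is accepted for exactly one outcome of a round, and this outcome has probability $1/Z$. So the output is uniform, and the expected number of rounds is $Z/|\cP_n|$. This is $1+e^{-\Omega(n)}$, by (\ref{eq:gs}) below and since $\psi(n,t)\ge n$.

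It remains to bound the expected time of a round. All the integers involved have $O(n^2)$ bits and are computable in polynomial time. Subsets of a given size, and set partitions, can be converted to and from their ranks in polynomial time, using the recurrences for binomial coefficients and Bell numbers. So steps 1 and 2 take expected polynomial time.

In step 3 we test whether $\tau(G)=t$ by deleting each set of at most $t$ vertices. The whole step therefore takes time $2^{O(\min\{t\log n,n\})}$, which is $2^{o(\psi(n,t))}$ uniformly in $t$. The value $t$ is chosen with probability at most $2^{-c\psi(n,t)}$, so step 3 contributes $o(1)$ to the expected time.
\end{proof}

The finitely many small values of $n$ are handled by listing $\cP_n$. Testing for an induced $C_5$ instead of for perfection gives an exact sampler for $\cF_n$.

\subsection{The parts of an arrangement}

We use the standard facts that $B_{s-1}\le B_s\le sB_{s-1}$ and $B_s/B_{s-1}\sim s/\ln s$ \cite{harper}. The latter implies $\log B_s=s\log s-O(s\log\log s)$.

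\subsubsection{The central clique}

Let $K$ be the size of the central clique in a uniformly random unipolar arrangement, so $\PP(K=k)=\ell_{n,k}/\sL_n$. The next proof follows the calculation in \cite[\S~9.3]{my}.

\begin{lemma}\label{lem:K}
We have $\PP(|K-n/2|>n^{2/3})=2^{-\Omega(n^{4/3})}$. Suppose that $0\le g_n\le n^{O(1)}$ and that $g_n(k)\to1$ uniformly for $|k-n/2|\le n^{2/3}$. Then, for fixed real $b$,
\[
\E\big[g_n(K)2^{-bK}\big]\sim2^{-b\nu+b^2/4}\,\vartheta(\nu-b/2)/\vartheta(\nu).
\]
\end{lemma}
\begin{proof}
The ratio
\[
\frac{\ell_{n,k+1}}{\ell_{n,k}}=\frac{n-k}{k+1}\cdot\frac{B_{n-k-1}}{B_{n-k}}\cdot2^{n-2k-1}
\]
is within a factor $n^2$ of $2^{n-2k-1}$, which gives the first assertion. For $|k-n/2|\le n^{2/3}$ the ratio is $(1+o(1))2^{2(\nu-k)-1}$. So in this range, with $k_0=\lfloor\nu\rfloor$,
\[
\ell_{n,k}/\ell_{n,k_0}=2^{(k_0-\nu)^2-(k-\nu)^2+o(|k-k_0|)}
\]
uniformly. Now sum over $k$, using dominated convergence and the identity $(k-\nu)^2+bk=(k-\nu+b/2)^2+b\nu-b^2/4$.
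\end{proof}

Taking $b=\beta$ and $g_n(k)=6\binom{n-k}3B_{n-k-3}/(B_{n-k}\ln^3n)$, read as zero for $k>n-3$, proves (\ref{eq:epsasym}). Since $\ell_{n-1,k-1}=\frac kn2^{k-n}\ell_{n,k}$, the case $b=-1$ gives
\begin{equation}\label{eq:ratio}
\sL_{n-1}/\sL_n=\Theta\big(\sqrt{(\ln n)/n}\;2^{-n/2}\big).
\end{equation}

\subsubsection{The side cliques}

\begin{lemma}\label{lem:part}
Let $n/3\le s\le n$ and $0<r\le s$. A partition of an $s$-set with at least $r$ parts, or with a part of size at least $r$, has an explicit description using $\log B_s-r\log n+O(n\log\log n)$ bits.
\end{lemma}
\begin{proof}
Say which case holds. Record the set of least elements of the parts in the first case, and a largest part in the second. For each remaining element record the least element of its part. This takes at most $s+(s-r)\log s+2$ bits.
\end{proof}

Put $r_n=n/\sqrt{\log n}$. A unipolar arrangement of order $n$ is \emph{typical} if $||C|-n/2|\le n^{2/3}$ and it has fewer than $r_n$ side cliques, each of size less than $r_n$. By the last two lemmas,
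\begin{equation}\label{eq:typical}
\text{at most $2^{-\Omega(n\sqrt{\log n})}\sL_n$ unipolar arrangements on $[n]$ are not typical.}
\end{equation}

\subsubsection{Recovering the arrangement}

Call a unipolar or cherry arrangement on $[n]$ \emph{visible} if
\begin{description}
\item[(v1)] the degrees exceed $(n-1)/2$ in $C$ and are less than $(n-1)/2$ outside $C$;
\item[(v2)] $G-C$ has an edge;
\item[(v3)] in the cherry case, some vertex of $C$ has $x$ as its only neighbour in $\{x,y,z\}$.
\end{description}

\begin{lemma}\label{lem:visible}
Distinct visible signed arrangements represent distinct graphs. At most $2^{-n/2+o(n)}\sL_n$ unipolar arrangements, and at most $(3/4+o(1))^{n/2}\sL_n$ cherry arrangements, are not visible.
\end{lemma}
\begin{proof}
In the represented graph, the vertices of degree less than $(n-1)/2$ span an edge if the sign is $+$, and form a stable set if it is $-$. So the graph determines the sign, then $C$, and then the cherry, if there is one. Condition (v3) determines the order of the cherry.

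Fix the central clique and side cliques of a typical arrangement, and choose the other edges at random. With probability $1-2^{-n/2+o(n)}$, each vertex has at least $2r_n$ neighbours and $2r_n$ non-neighbours across the cut defined by $C$. The degrees are then above $n/2$ in $C$ and below $n/2-1$ outside it. Also (v2) holds, since there are fewer than $r_n$ side cliques. With (\ref{eq:typical}), this proves the first bound.

Adding the edge $xz$ maps cherry arrangements to unipolar arrangements, at most $2n$ to one. If (v1) fails before this change then it fails afterwards, and (v2) always holds. Finally, at most $2n\sum_k\ell_{n,k}(6/8)^k=(3/4+o(1))^{n/2}\sL_n$ cherry arrangements fail (v3).
\end{proof}

In particular,
\begin{equation}\label{eq:gs}
(1-2^{-n/2+o(n)})\,2\sL_n\le|\GS_n|\le2\sL_n,
\end{equation}
and $Gen(n)$ is within total variation distance $2^{-n/2+o(n)}$ of the uniform distribution on $\GS_n$.

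\section{Distance from generalised split graphs}\label{sec:dist}

The function $\psi$ in Theorem~\ref{thm:code} has the right order.

\begin{thm}\label{thm:dist}
Uniformly for $1\le t\le n/12$, we have $\PP(\tau(P_n)\ge t)=2^{-\Theta(\psi(n,t))}$.
\end{thm}
\begin{proof}
The upper bound follows from (\ref{eq:tail}) and (\ref{eq:gs}).

For the lower bound, take the prism (two triangles joined by a perfect matching) and attach a leaf to each of its six vertices. The resulting graph $U$ is perfect. It is not unipolar, because every clique misses some prism edge together with a leaf attached to that edge. Suppose that $W$ is stable and $U-W$ has no co-cherry. Each triangle has an edge in $U-W$, so all the leaves lie in $W$. Then $U-W$ is the prism, which has a co-cherry. Hence $U\notin\GS$, and a graph with $t$ disjoint induced copies of $U$ has $\tau\ge t$.

The disjoint union of $t$ fixed copies of $U$ and any perfect graph is perfect. Since $|\cP_n|\le2^{12tn}|\cP_{n-12t}|$, we get $\PP(\tau(P_n)\ge t)\ge2^{-12tn}$.

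Next split $[n]$ as evenly as possible into $X$ and $Y$, and fix $X_1\subset X$ and $Y_1\subset Y$ of size $3t$. Consider graphs in which $X\setminus X_1$ and $Y\setminus Y_1$ are cliques, all other edges join $X$ to $Y$, and no edge joins $X_1$ to $Y_1$. They are perfect, since they arise from co-bipartite graphs by adding vertices whose neighbourhoods are cliques. Prescribing $27t$ further pairs forces $t$ disjoint induced copies of $U$, and leaves $2^{\lfloor n^2/4\rfloor-9t^2-27t}$ graphs. Hence $\PP(\tau(P_n)\ge t)\ge2^{-O(n\log n+t^2)}$.
\end{proof}

\section{Induced subgraphs}\label{sec:induced}

Let $H$ be a fixed graph which is both unipolar and co-unipolar. Lemma~4.1 of \cite{my}, applied to $H$ and $\overline H$, shows that $Gen(n)$ has no induced $H$ with probability at most $2^{-an\log n}$, for some $a=a(H)>0$. McDiarmid and Yolov asked whether $P_n$ satisfies a bound of this form.

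\begin{thm}
For such a graph $H$, the probability that $P_n$ has no induced copy of $H$ is $e^{-\Omega(n\log n)}$.
\end{thm}
\begin{proof}
Let $T=\lceil\frac a2\log n\rceil$. By Theorem~\ref{thm:dist}, $\PP(\tau(P_n)\ge T)=e^{-\Omega(n\log n)}$. For $0\le t<T$, the number of graphs on $[n]$ with $\tau=t$ and no induced $H$ is at most
\[
n^t\,2^{tn}\cdot2\sL_{n-t}\,2^{-a(n-t)\log(n-t)}\le2^{-(a/2-o(1))n\log n}\sL_n.
\]
Sum over $t$ and use (\ref{eq:gs}).
\end{proof}

\section{Automorphisms}\label{sec:aut}

McDiarmid and Yolov also asked whether $P_n$, like $Gen(n)$, has a non-trivial automorphism with probability $2^{-(1/2+o(1))n}$. It does, and here the first-order estimate $|\cP_n|\sim2\sL_n$ is enough.

\begin{thm}
The probability that $P_n$ has a non-trivial automorphism is
\[
(1+o(1))\,n^2\sL_{n-1}/\sL_n=\Theta\big(n^{3/2}\sqrt{\ln n}\;2^{-n/2}\big).
\]
\end{thm}
\begin{proof}
By (\ref{eq:ratio}), $|\cP_{n-u}|\le2^{-0.45un}|\cP_n|$ for $u\le n/10$. Let $\pi$ be a permutation of $[n]$ moving $m\ge3$ points, and let $G\in\cP_n$ be invariant under $\pi$.

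If $m\le n/10$, let $W$ consist of all but one point from each non-trivial cycle, and put $u=|W|\ge\max\{2,m/2\}$. Then $G$ is determined by $G-W$ and the graph induced on the moved points. So $\pi$ is an automorphism of $P_n$ with probability at most $2^{m^2/2-0.45un}\le2^{-0.35un}$. At most $n^{2u}$ permutations have a given value of $u$, as each is a product of $u$ transpositions.

If $m>n/10$, greedily choose a set $W$ of $u=\lceil\sqrt n\rceil$ points with $\pi(W)\cap W=\emptyset$. If $v\in W$ and $v'\notin\pi^{-1}(W)$, then $\pi$ maps the pair $vv'$ into $G-W$. So $G$ is determined by $G-W$ and $u^2$ further pairs.

Altogether, the probability of an automorphism moving at least three points is at most
\[
\sum_{u\ge2}n^{2u}2^{-0.35un}+n!\,2^{-\Omega(n^{3/2})}=2^{-0.7n+o(n)}.
\]

Let $N$ count the transpositions which are automorphisms of $P_n$. Adding an adjacent or non-adjacent twin of a vertex preserves perfection \cite{lovasz}, so $\E N=2\binom n2|\cP_{n-1}|/|\cP_n|$. The product of two distinct transpositions moves at least three points. Hence $0\le\E N-\PP(N\ge1)\le n^2\PP(N\ge2)\le2^{-0.7n+o(n)}$, and the result follows from (\ref{eq:ratio}).
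\end{proof}

\section{Proofs for the generation results}\label{sec:proofs}

We now prove Theorems~\ref{thm:code}, \ref{thm:error} and \ref{thm:imperfect}, in that order. None of the results deduced from them above is used here.

\subsection{Frames and traps}

Let $X,Y$ be disjoint subsets of $[n]$, and call a pair \emph{free} if it has one end in each. A \emph{frame} on $(X,Y)$ declares every other pair in $[n]$ to be an edge or a non-edge. A graph \emph{fits} the frame if it agrees with these declarations. A \emph{trap} is a 5-set meeting both $X$ and $Y$, with a choice for its free pairs that would make it induce $C_5$. Traps are \emph{independent} if no two share a free pair. They play the same role as the dangerous pairs of \cite{btw}.

\begin{lemma}\label{lem:save}
Given a frame and a list of $m$ independent traps, a graph in $\cF_n$ which fits the frame can be described with at most $|X||Y|-m/50+1$ bits.
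\end{lemma}
\begin{proof}
A trap with $j\le6$ free pairs allows at most $2^j-1\le\frac{63}{64}2^j$ choices for them. Write these choices, and those for the remaining free pairs, as one integer in mixed radix. Finally, $\log(64/63)>1/50$.
\end{proof}

Suppose that $X\cup Y=[n]$. In $G[X]$ choose greedily four maximal families, consisting respectively of vertex-disjoint edges, non-edges, cherries and co-cherries. Let their sizes be $a_X,\bar a_X,p_X,\bar p_X$, and do the same for $Y$. An edge on one side and a cherry on the other form a trap, as do a non-edge and a co-cherry. So from the frame alone we can list
\begin{equation}\label{eq:m}
m=\max\{a_Xp_Y,\ a_Yp_X,\ \bar a_X\bar p_Y,\ \bar a_Y\bar p_X\}
\end{equation}
independent traps in polynomial time.

\begin{lemma}\label{lem:traps}
Suppose that $X\cup Y=[n]$ and $|X|,|Y|\ge n/3$, and define $m$ by (\ref{eq:m}).
\begin{enumerate}
\item There is a set $R$ of at most $78m/n$ vertices, computable from the frame, such that each of $G[X\setminus R]$ and $G[Y\setminus R]$ is a disjoint union of cliques or the complement of one.
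\item $m\ge\tau(G)^2/169$.
\item If $a_X,\bar p_Y\ge n/18$, then $m\ge\tau(G)n/90$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chosen edges and non-edges cover all but at most one vertex of $X$. So $\max\{a_X,\bar a_X\}\ge n/13$, and hence $\min\{p_Y,\bar p_Y\}\le13m/n$. The same holds with $X$ and $Y$ exchanged. For part 1, delete the smaller family of triples on each side.

Deleting the chosen non-edges of $X$ and cherries of $Y$ leaves a unipolar graph. With the complementary statement, this gives
\begin{equation}\label{eq:tau}
\tau(G)\le2\bar a_X+3p_Y\qquad\text{and}\qquad\tau(G)\le2a_X+3\bar p_Y.
\end{equation}
In part 3 we have $p_Y,\bar a_X\le18m/n$, so the first inequality applies.

For part 2, call a number \emph{small} if it is at most $\sqrt m$. Each product in (\ref{eq:m}) has a small factor. We may assume that $\sqrt m<n/13$, since $\tau(G)\le n$. If $a_X$ is small then $\bar a_X$ is not, so $\bar p_Y$ is small and $\tau(G)\le5\sqrt m$ by (\ref{eq:tau}). By symmetry the same bound holds if $\bar a_X$, $a_Y$ or $\bar a_Y$ is small. Otherwise $p_X,\bar p_X,p_Y,\bar p_Y$ are all small. A graph with no cherry and no co-cherry is complete or empty. So deleting both families of triples from $X$, and the appropriate one from $Y$, shows that $\tau(G)\le9\sqrt m$.
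\end{proof}

Next suppose that $D\subseteq[n]$ has size $t$ and $(G-D,C)$ is a unipolar arrangement. Let $S=[n]\setminus(C\cup D)$, let $\sigma$ be the partition of $S$ into side cliques, and put $k=|C|$ and $s=|S|$. For every partition $[n]=X\cup Y$ with $C\subseteq X$ and $S\subseteq Y$,
\begin{equation}\label{eq:budget}
\binom{n-t}kB_s\,2^{|X||Y|}\le\ell_{n,|X|}\le\sL_n.
\end{equation}
Given $0<\eta<1/2$, call a vertex $v\in D$
\begin{itemize}
\item \emph{central} if it has at most $\eta n$ neighbours, or at most $\eta n$ non-neighbours, in $C$;
\item \emph{peripheral} if $|(N(v)\cap S)\triangle Q|\le\eta n$, where $Q$ is a side clique or is empty;
\item \emph{wild} if it is neither central nor peripheral.
\end{itemize}

\begin{lemma}\label{lem:wild}
If some $v\in D$ is wild, then the frame of $G$ on $(C,S)$ has $\lfloor\eta n/2\rfloor^2$ independent traps. They can be found from the frame in polynomial time.
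\end{lemma}
\begin{proof}
Greedily choose a maximal family of disjoint pairs in $S$, each forming a cherry with $v$. Let $S'$ be the set of vertices of $S$ not covered. Then $G[S'\cup\{v\}]$ has no cherry, so $N(v)\cap S'$ is empty or equals $Q\cap S'$ for a side clique $Q$. As $v$ is not peripheral, there are more than $\eta n/2$ pairs. As $v$ is not central, $C$ contains $\lfloor\eta n/2\rfloor$ disjoint triples, each with one neighbour and two non-neighbours of $v$.

Each pair and each triple yield a trap. If $v$ is the middle of the cherry, close the cherry to a $C_5$ through the two non-neighbours. If $v$ is an end, use the neighbour and one non-neighbour. No pair containing $v$ is free, so these traps are independent.
\end{proof}

If there is no wild vertex, the \emph{natural split} puts $C$ and the central vertices in $X$, and all other vertices in $Y$. The \emph{inner neighbourhood} of $v\in D$ is $N(v)\cap C$ if $v\in X$, and $N(v)\cap S$ otherwise. Given $C$ and $\sigma$, it can be described with
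\begin{equation}\label{eq:inner}
h(\eta)n+O(\log n)\ \text{ bits}.
\end{equation}

For graphs far from $\GS$ we obtain a frame from the regularity lemma, as is usual in the study of hereditary classes; compare \cite{abbm}. Given a partition $V_1,\ldots,V_q$ of $[n]$ and $i\le j$, let $N_{ij}$ be the number of pairs with one end in $V_i$ and the other in $V_j$. Let $e_{ij}$ be the number of these which are edges, and put $I_{ij}=\log\binom{N_{ij}}{e_{ij}}$.

\begin{lemma}\label{lem:reg}
For each $\theta>0$ there is an $M$ such that the following holds for large $n$. Every $G\in\cF_n$ has a partition into $q\le M$ classes, and a partition $[n]=X\cup Y$ into unions of classes, such that
\[
I+I'\le(1/4+\theta)n^2.
\]
Here $I=\sum_{i\le j}I_{ij}$, and $I'$ is the part of this sum with $V_i,V_j$ on the same side.
\end{lemma}
\begin{proof}
By \cite{ps}, $|\cF_{3r}|=2^{9r^2/4+o(r^2)}$, so we can fix $r$ with $|\cF_{3r}|<2^{3r^2}$. There is then a pattern of edges and non-edges between three disjoint $r$-sets which occurs in no graph of $\cF$, whatever the edges inside the three sets.

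Choose $0<d<1/2$ with $h(d)\le\theta/4$, and then $\gamma\le\theta/8$ small in terms of $d$ and $r$. Szemer\'edi's regularity lemma gives an equitable partition into $q$ classes, where $1/\gamma\le q\le M$, with at most $\gamma q^2$ pairs that are not $\gamma$-regular. Let $\Gamma$ be the graph on $[q]$ whose edges are the regular pairs with density in $[d,1-d]$.

Then $\Gamma$ has no triangle. Otherwise, take $r$ equal disjoint subsets, as large as possible, in each of the three classes, one for each vertex of the pattern. Complement those pairs of subsets which correspond to non-edges of the pattern. All the relevant pairs are $2r\gamma$-regular with density at least $d/2$. The embedding lemma (see \cite{ks}) gives a copy of $K_{r,r,r}$ with one vertex in each subset, and this is a copy of the pattern in $G$.

We now use an argument of F\"uredi \cite{furedi}. Let $A$ be the neighbourhood of a vertex of maximum degree in $\Gamma$. It is stable, so
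\[
e(\Gamma)+e(\Gamma-A)=\sum_{i\notin A}d_\Gamma(i)\le|A|(q-|A|)\le q^2/4.
\]
Take $X=\bigcup_{i\in A}V_i$. The edges of $\Gamma$ contribute at most $\frac14q^2\lceil n/q\rceil^2$ to $I+I'$. Since $I_{ij}\le N_{ij}h(e_{ij}/N_{ij})$, all other terms, including those with $i=j$, contribute at most $2(h(d)/2+2\gamma)n^2\le\frac34\theta n^2$.
\end{proof}

\subsection{Coding: proof of Theorem~\ref{thm:code}}

Fix a rational $\eta\in(0,1/2)$ with $h(\eta)\le10^{-4}$. Then fix a positive rational $\xi\le\min\{\eta^2/400,\,1/(14A)\}$, where $A$ is the absolute constant in (\ref{eq:length}) below, and put $\theta=\xi^2/30000$. Note that $\xi\le10^{-5}$.

Let $G\in\cF_n$ with $\tau(G)=t\ge1$. Its codeword is a sequence of fields. The first names the case and subcase that apply, and the length of each later field is determined by those before it, so a codeword can be padded with zeros. The encoder always makes the lexicographically first valid choice. Say that a description \emph{saves} $b$ bits if its length is at most $\log\sL_n-b$. We must save $\Omega(\psi(n,t))$ bits. As $\psi(n,t)\le n^2$, it is always enough to save $\Omega(n^2)$.

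\medskip\noindent\textbf{Case 1: $t>\xi n$.}
Find partitions as in Lemma~\ref{lem:reg} by exhaustive search, in time $2^{O(n)}$. Record them and the numbers $e_{ij}$, using $O(n)$ bits. If $I\le(1/4-\theta)n^2$, record $G$ with $\lceil I\rceil$ more bits, saving $\Omega(n^2)$.

Otherwise $I'\le2\theta n^2$ and $|X||Y|\ge I-I'>2n^2/9$, so $|X|,|Y|\ge n/3$. Record the frame with $\lceil I'\rceil$ bits, and the free pairs by Lemma~\ref{lem:save}. By part 2 of Lemma~\ref{lem:traps}, the total length is at most
\[
O(n)+2\theta n^2+\frac{n^2}4-\frac{\xi^2n^2}{8450}\le\Big(\frac14-\theta\Big)n^2+O(n).
\]

\medskip
From now on $t\le\xi n$. By trying all $t$-sets, find $D$ with $G-D\in\GS$. After complementing $G$ if necessary, we have a unipolar arrangement $(G-D,C)$; define $S,\sigma,k,s$ as before. The \emph{header} records the sign, $D$, $k$, $C$ and $\sigma$. Its length is
\[
\log\binom{n-t}k+\log B_s+O(t\log n).
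\]

\noindent\textbf{Case 2: $\min\{k,s\}<n/3$.}
Record the header, all pairs meeting $D$, and all pairs between $C$ and $S$. This takes at most $(2/9+\xi+o(1))n^2$ bits, saving $\Omega(n^2)$.

\medskip\noindent\textbf{Case 3: $k,s\ge n/3$ and some vertex is wild.}
Record the header and all pairs meeting $D$. This determines the frame on $(C,S)$. Record its free pairs using Lemmas~\ref{lem:save} and \ref{lem:wild}. By (\ref{eq:budget}) we save at least $(\eta^2/200-\xi-o(1))n^2=\Omega(n^2)$ bits.

\medskip\noindent\textbf{Case 4: $k,s\ge n/3$ and no vertex is wild.}
Let $(X,Y)$ be the natural split, and take $m$ and $R$ from Lemma~\ref{lem:traps}. After the header we record the following.
\begin{description}
\item[(a)] The side of each vertex of $D$, the set $R$, and which alternative in part 1 of Lemma~\ref{lem:traps} holds on each side.
\item[(b)] The graphs $G[X\setminus R]$ and $G[Y\setminus R]$. They are already known outside $D$. Insert the vertices of $D\setminus R$ one at a time. For each, name an earlier vertex in the same clique (of the graph or its complement, as appropriate), or say that there is none. This takes $O(t\log n)$ bits.
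\item[(c)] For each $v\in R$, its neighbours in $D$, and its inner neighbourhood if $v\in D$.
\end{description}
A pair within one side is determined by the header if it avoids $D$, by (b) if it avoids $R$, and by (c) otherwise. So the frame on $(X,Y)$ is now known.

By (\ref{eq:inner}), each vertex of $R$ costs at most $t+h(\eta)n+O(\log n)\le1.2\cdot10^{-4}n$ bits in (a) and (c). Since $|R|\le78m/n$, these costs total at most $m/100$. Finally we record the free pairs by Lemma~\ref{lem:save}. By (\ref{eq:budget}), the whole length is at most
\begin{equation}\label{eq:length}
\log\sL_n+At\log n-m/100,
\end{equation}
where $A$ is an absolute constant.

Suppose that $\sigma$ has fewer than $n/6$ parts, all of size less than $n/6$. A subset of $S$ containing no co-cherry is a clique or a stable set, so it has fewer than $n/6$ vertices. Hence $\bar p_Y\ge n/18$. Also $a_X\ge(k-1)/2\ge n/18$. By part 3 of Lemma~\ref{lem:traps}, we save at least $tn/9000-At\log n=\Omega(tn)$ bits.

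Otherwise record $\sigma$ by Lemma~\ref{lem:part} with $r=n/6$, which shortens the header by at least $\frac17n\log n$ bits. Since $At\le n/14$, part 2 of Lemma~\ref{lem:traps} shows that we save at least $\frac1{14}n\log n+t^2/16900$ bits.

\medskip
In every case we have saved $\Omega(\psi(n,t))$ bits. Apart from the two exhaustive searches, encoding and decoding need only recognition of $\GS$, greedy constructions, and the ranking of subsets and partitions, all in polynomial time. The searches are made only by the encoder, and take time $2^{O(\min\{t\log n,n\})}$. The decoder reports failure on a malformed string. Lastly, (\ref{eq:tail}) follows because $\psi(n,t)$ increases with $t$. \qed

\subsection{Proof of Theorem~\ref{thm:error}}

We first reduce to a small collection of frames.

\begin{lemma}\label{lem:cover}
There is a collection $\cR_n$ of frames, each with $X\cup Y=[n]$, such that
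\begin{enumerate}
\item for all but at most $2^{-n}\sL_n$ graphs $G\in\cF_n\setminus\GS_n$, either $G$ or $\overline G$ fits a frame in $\cR_n$;
\item the sum of $2^{|X||Y|}$ over $\cR_n$ is at most $2^{o(n)}\sL_n$;
\item uniformly over $\cR_n$, we have $|X|=n/2+o(n)$, and $Y$ contains a set $S$ of size $n/2+o(n)$ inducing a disjoint union of $o(n)$ cliques, each of size $o(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=\lceil2/c\rceil$. By (\ref{eq:tail}), at most $n2^{-2n}\sL_n$ graphs in $\cF_n$ have $\tau>T$. For each graph with $1\le\tau\le T$, choose a sign, $D$, $C$ and $\sigma$ as in the last proof. There are only $2^{O(n)}$ choices for $D$ and the pairs meeting it. So by (\ref{eq:typical}), at most $2^{-\Omega(n\sqrt{\log n})}\sL_n$ graphs give an arrangement that is not typical.

Now take $\eta=n^{-1/3}$. By (\ref{eq:budget}) and Lemmas~\ref{lem:save} and \ref{lem:wild}, at most $2^{-\Omega(n^{4/3})}\sL_n$ of our graphs have a wild vertex. Let $\cR_n$ consist of the frames of the remaining graphs on their natural splits. Parts 1 and 3 hold by construction. By (\ref{eq:inner}), each choice of $D,C,\sigma$ gives $2^{o(n)}$ frames. There are polynomially many choices for $D$, $k$ and the sides of the vertices of $D$, so (\ref{eq:budget}) gives part 2.
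\end{proof}

Fix a frame in $\cR_n$, and let $G$ be a uniformly random graph that fits it. By Lemma~\ref{lem:cover}, a bound on a probability for $G$, uniform over the frames, gives a bound on a number of graphs after multiplication by $2^{o(n)}\sL_n$.

\begin{lemma}\label{lem:nonedge}
If $X$ is not a clique, then $\PP(G\in\cF)\le(3/4+o(1))^{n/2}$.
\end{lemma}
\begin{proof}
Let $u,v\in X$ be non-adjacent. The probability that $N(u)\cap Q$ and $N(v)\cap Q$ are nested for every component $Q$ of $G[S]$ is at most $\prod_Q2(3/4)^{|Q|}=(3/4+o(1))^{n/2}$.

Suppose that they are not nested for some $Q$. Then there is an induced path $uyy'v$ with $y,y'\in Q$. A common neighbour of $u$ and $v$ in $S\setminus Q$ would close it to an induced $C_5$. The probability that, for some $Q$, there is no such common neighbour is at most $\sum_Q(3/4)^{|S|-|Q|}=(3/4+o(1))^{n/2}$.
\end{proof}

Now let $X$ be a clique. For an ordered cherry $xyz$ in $Y$, let $\cE(x,y,z)$ be the family of subsets of $Y$ which contain $z$ but neither $x$ nor $y$. It has density $1/8$ among all subsets of $Y$. Call a family \emph{avoided} if it contains none of the sets $N(v)\cap Y$ with $v\in X$. A family of density $p$ is avoided with probability $(1-p)^{|X|}$. If $G\in\cF$, then
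\begin{equation}\label{eq:avoid}
\text{for each cherry $xyz$ in $Y$, one of $\cE(x,y,z)$ and $\cE(z,y,x)$ is avoided,}
\end{equation}
since otherwise two vertices of $X$ close the cherry to an induced $C_5$.

Two different cherries cover at least four vertices, so the union of one family from each has density at least $\frac18+\frac18-\frac1{16}=\frac3{16}$. Hence $\PP(G\in\cF)\le4(13/16)^{|X|}$ if $Y$ contains two cherries.

If $Y$ contains no cherry, then $G$ is unipolar. Suppose that it contains just one, $xyz$, and that another vertex $w\in Y$ has a neighbour in it. If $w$ is not adjacent to $y$, then $wxy$ or $wzy$ is a cherry. If $w$ is adjacent to $y$, then $wyx$, $wyz$ or $xwz$ is a cherry. Both are impossible, so $xyz$ is a component of $G[Y]$. By (\ref{eq:avoid}), if $G\in\cF$ then $G$ has a cherry arrangement.

We conclude that all but $(13/16+o(1))^{n/2}\sL_n$ graphs in $\cF_n$ are represented by signed unipolar or cherry arrangements. There are $2\sL_n(1+\varepsilon_n)$ such arrangements. With Lemmas~\ref{lem:perfect} and \ref{lem:visible}, this gives
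\[
1+\varepsilon_n-\Big(\frac34+o(1)\Big)^{n/2}\le\frac{|\cP_n|}{2\sL_n}\le\frac{|\cF_n|}{2\sL_n}\le1+\varepsilon_n+\Big(\frac{13}{16}+o(1)\Big)^{n/2}.
\]
We have already proved (\ref{eq:epsasym}), so $\varepsilon_n^2=(49/64+o(1))^{n/2}$ is smaller than the error term. The estimate for $\PP(P_n\notin\GS)=1-|\GS_n|/|\cP_n|$ now follows from (\ref{eq:gs}). This probability is the total variation distance between the uniform distributions on $\cP_n$ and $\GS_n$. So it differs from $d_{TV}(P_n,Gen(n))$ by at most $2^{-n/2+o(n)}$. The last assertion of the theorem holds because $13/16<7/8$. \qed

\subsection{Proof of Theorem~\ref{thm:imperfect}}

For the upper bound, Lemmas~\ref{lem:cover} and \ref{lem:nonedge} allow us to fix a frame in $\cR_n$ in which $X$ is a clique. Suppose that $G\in\cF$ fits the frame and is not perfect. We claim that some set of at most three avoided families $\cE(x,y,z)$ has a union of density at least $1/4$. This event has probability at most $n^9(3/4)^{|X|}$, so the claim gives the upper bound.

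Two disjoint avoided families are enough. It is also enough to find a \emph{chain}, that is, five distinct vertices $v_1,\ldots,v_5$ in $Y$ such that each set $\{v_i,v_{i+1},v_{i+2}\}$ induces a cherry. Indeed, take an avoided family for each of these three cherries, by (\ref{eq:avoid}). If no two are disjoint then their conditions are consistent, and their union has density $\frac38-\frac2{16}-\frac1{32}+\frac1{32}=\frac14$.

An odd hole in $G$ has length at least seven, so it has five consecutive vertices in $Y$, and these form a chain. If there is no odd hole, then $G$ has an odd antihole on vertices $w_i$, $i\in\mathbb Z_l$, where $l\ge7$ and the non-edges are the pairs $w_iw_{i+1}$. No two consecutive vertices lie in $X$, so some two lie in $Y$.

Suppose first that three consecutive vertices $w_{-1},w_0,w_1$ lie in $Y$. If $w_3,w_{-3}\in Y$, then $w_{-1},w_3,w_0,w_1,w_{-3}$ is a chain. Otherwise by symmetry $w_3\in X$. Then $w_2,w_4\in Y$, and $w_{-1},w_0,w_4,w_1,w_2$ is a chain.

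In the remaining case we may take $w_{-2},w_0,w_1,w_3\in Y$ and $w_{-1},w_2\in X$. The only neighbour of $w_2$ in the cherry $w_0w_3w_1$ is $w_0$, so $\cE(w_0,w_3,w_1)$ is avoided by (\ref{eq:avoid}). In the same way, $w_{-1}$ shows that $\cE(w_1,w_{-2},w_0)$ is avoided. These two families are disjoint, and the claim follows.

For the lower bound, start with a typical visible unipolar arrangement on $[n-4]$, with central clique $C$. By (\ref{eq:ratio}), (\ref{eq:typical}) and Lemma~\ref{lem:visible}, these give $2^{-2n+o(n)}\sL_n$ distinct graphs. Add four vertices $x,y,y',z$, with all edges among them except $xz$, and with no edges to the side cliques. Give each vertex of $C$ one of the twelve neighbourhoods in $\{x,y,y',z\}$ that lie outside $\cE(x,y,z)\cup\cE(z,y',x)$.

An induced $C_5$ would consist of $xyz$ or $xy'z$ and two vertices of $C$, and this has been ruled out. Give three fixed vertices of $C$ the permitted neighbourhoods $\{x,y'\}$, $\{x,z\}$ and $\{y,z\}$. With the four new vertices they induce $\overline{C_7}$. Hence
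\[
|\cF_n\setminus\cP_n|\ge12^{n/2+o(n)}\,2^{-2n}\sL_n=(3/4+o(1))^{n/2}\sL_n.
\]
Since $|\cF_n|\sim2\sL_n$, the proof is complete. \qed

\section{Concluding remarks}\label{sec:concl}

We have found the asymptotic error of the McDiarmid--Yolov process, and shown that a correction step, used with exponentially small probability, removes it. The constants in Theorem~\ref{thm:code} are poor, and the threshold for $n$ depends on the regularity lemma. So Theorem~\ref{thm:exact} is an asymptotic statement, and it would be useful to have an exact sampler that is practical for moderate $n$.

We have not determined the third term in the expansion of $|\cP_n|$, or the subexponential factor in Theorem~\ref{thm:imperfect}. We also do not know whether $|\cP_n|$ can be computed exactly in time polynomial in $n$. Finally, can perfect graphs with a prescribed number of edges be generated uniformly in expected polynomial time?

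\end{document}
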